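\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sW}{\mathsf{W}}

\begin{document}

\title{Power--law suppression of chaos in 1D Hamiltonian lattices with on--site potential and long--range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Klein--Gordon (KG) and Gorbach--Flach (GF) lattices of $N$ particles with couplings that decay as $1/r^\alpha$. For every $0\le\alpha<1$, every coupling strength and every temperature, we prove that the maximal Lyapunov exponent satisfies $\lambda\le N^{-\kappa+o(1)}$, where $\kappa=\min\{1/3,(1-\alpha)/2\}$. The exceptional initial conditions have equilibrium probability smaller than any power of $1/N$. At $\alpha=0$ this decay is faster than the laws fitted to simulations, which are $N^{-0.12}$ for KG and $N^{-0.27}$ or $N^{-0.31}$ for GF. The proof solves the Liouville equation to arbitrary polynomial accuracy up to times $N^{\kappa-o(1)}$. It assumes neither ergodicity nor Landau damping.
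\end{abstract}

\section{Introduction}

Chaos in Hamiltonian systems with long--range interactions (LRI) often weakens as particles are added at fixed energy per particle. In the high--energy phase of the Hamiltonian Mean Field model, simulations and a random matrix approximation give $\lambda\sim N^{-1/3}$ for the maximal Lyapunov exponent \cite{LRR}. For rotors with couplings $1/r^\alpha$, Anteneodo and Tsallis observed a power law $N^{-\kappa}$ whenever $\alpha<1$ \cite{AT}, and the same was later seen in the Fermi--Pasta--Ulam chain \cite{CTB}. Theories that replace the tangent dynamics of the rotors by a random process predict $\kappa=\min\{1/3,2(1-\alpha)/3\}$ \cite{FR,AV}.

Christodoulidi, Bountis and Drossos \cite{CBD} raised the question for lattices with an on--site potential. At $\alpha=0$ their data gave $\lambda\sim N^{-0.12}$ for the KG model and $\lambda\sim N^{-0.27}$ for the GF model, and they left the difference unexplained. Sales, Leonel and Antonopoulos \cite{SLA} have since followed the GF model up to $N=2^{20}$. They find an exponent near $0.31$, which they regard as consistent with $1/3$, and they attribute the decay to the integrability of the Vlasov limit. That integrability does not by itself imply $\lambda\to0$, because $\lambda$ is defined by letting $t\to\infty$ first; see also \cite{Gin}. We know of no earlier proof that $\lambda\to0$ in either lattice.

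Here we prove the upper bound with exponent $1/3$ for both models, and a power--law bound in the whole range $0\le\alpha<1$. We expand observables in clusters of particles by Hoeffding's decomposition \cite{Hoe}. The closest rigorous work is that of Duerinckx and Saint-Raymond \cite{DSR}, who used such an expansion for a homogeneous mean--field gas at high temperature, up to a small power of $N$ in time. Duerinckx and Le Bihan \cite{DLB} analysed a simplified version of that hierarchy on longer times. The linearized Vlasov equation in action--angle variables was treated in \cite{FHR} under a Penrose condition. Our main step is a time--averaging estimate that needs no such condition and can be iterated to every order. For it we borrow Kato's smoothing argument \cite{Kato} and the dyadic summation of Young integration \cite{Young,Gub}.

Section \ref{s2} introduces the models, states the theorem and describes the equilibrium state. Section \ref{s3} treats the dynamics: first the collective linear response, then the cluster form of the Liouville equation, and then its approximate solution. In Section \ref{s4} we deduce the bound on $\lambda$, and in Section \ref{s5} we discuss what remains open.

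\section{The KG and GF Hamiltonians with long--range interactions}\label{s2}

On a ring of $N$ sites let
\begin{equation}\label{ham}
H=\sum_n\Big(\frac{p_n^2}{2}+V(x_n)\Big)+\frac12\sum_{n,m}J_{nm}W(x_n-x_m),
\end{equation}
with $V(x)=\frac12x^2+\frac14x^4$ and $W(x)=\frac{C_2}{2}x^2+\frac{C_4}{4}x^4$. Here $J_{nn}=0$ and $J_{nm}=r_{nm}^{-\alpha}/\tilde N$, where $r_{nm}$ is the distance on the ring and $\tilde N$ is chosen so that $\sum_mJ_{nm}=1$. The KG--LRI model of \cite{CBD} has $C_4=0$, and the GF--LRI model has $C_2=0$.

Let $\varphi_t$ be the flow and $\lambda=\limsup_{t\to\infty}t^{-1}\log\|\nabla\varphi_t\|$. We write $\mu\propto e^{-\beta H}dx\,dp$ for the Gibbs measure and $\E$ for its expectation.

\begin{theorem}\label{main}
Let $0\le\alpha<1$, $C_2,C_4\ge0$, $\beta>0$, $\gamma>0$ and
\[
0<\rho<\kappa:=\min\Big\{\frac13,\frac{1-\alpha}{2}\Big\}.
\]
For all sufficiently large $N$:
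\begin{enumerate}
\item[(a)] at time $T=N^\rho$ we have $\mu\big(\|\nabla\varphi_T\|>N^{\gamma+2}\big)\le N^{-\gamma}$;
\item[(b)] $\E\lambda\le N^{-\rho}$ and $\mu(\lambda>N^{-\rho})\le N^{-\gamma}$;
\item[(c)] for any fixed $\varepsilon>0$, the set $\{\lambda>N^{-\rho}\}$ occupies a fraction at most $N^{-\gamma}$ of the volume of the energy shell $|H-N\varepsilon|\le1$.
\end{enumerate}
\end{theorem}

Constants $C$ may change from line to line. They are independent of $N$ and of all times, and uniform for $\beta$ in compact subsets of $(0,\infty)$. We write $a\prec b$ if for every $\delta>0$ there is $C$ with $a\le CN^\delta b$. Put
\[
q=\min\{2,1/\alpha\},\qquad 1/q+1/q'=1,\qquad \sigma=N^{-1/q'}=N^{-\min\{1/2,\,1-\alpha\}}.
\]
Let $\|J\|_q$ be the $\ell^q$ norm of a row of $J$. Since $\tilde N\asymp N^{1-\alpha}$,
\begin{equation}\label{Jb}
\|J\|_{q'}\le\|J\|_2\le\|J\|_q\prec\sigma,\qquad \|J\|_\infty\le CN^{\alpha-1}\le C\sigma .
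\end{equation}
Throughout, $T=N^\rho$, and our expansion parameter is
\begin{equation}\label{eta}
\eta=\sigma T^{3/2}+N^{\alpha-1}T^2 .
\end{equation}
Its two terms represent the phase shifts caused by the fluctuating field and by one resonant neighbor. Since $\rho<\kappa$, $\eta$ decays as a power of $N$.

\subsection{The effective oscillator at thermal equilibrium}

For $s\ge0$ let $U_s(x)=\frac12(1+C_2+3C_4s)x^2+\frac14(1+C_4)x^4$, and let $F(s)$ be the second moment of the density proportional to $e^{-\beta U_s}$. The function $F$ is positive, continuous and nonincreasing, so it has a unique fixed point $s_0$. Set $U=U_{s_0}$ and $h=p^2/2+U(x)$, and let $\nu\propto e^{-\beta h}dx\,dp$ be the associated probability measure. Then $U(x)=V(x)+\int W(x-x')\,d\nu(x')$ up to a constant. Expanding $W$ gives, again up to a constant,
\begin{equation}\label{split}
H=\sum_nh(x_n,p_n)+\frac12\sum_{n,m}J_{nm}w(x_n,x_m),\qquad w(x,x')=\sum_{i=1}^3g_i(x)\tilde g_i(x'),
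\end{equation}
where
\[
g=(x,\;x^2-s_0,\;x^3),\qquad \tilde g=\big(-C_2x-C_4x^3,\;\tfrac32C_4(x^2-s_0),\;-C_4x\big).
\]
These functions are \emph{centered}, meaning that their $\nu$--mean is zero.

We write $\|\cdot\|$ for the norm of $L^2(\nu)$ and $\langle\psi,\psi'\rangle=\int\psi\psi'd\nu$. A star denotes the transpose for this bilinear pairing, and $Q$ is the projection onto centered functions. Let $\sW$ be the symmetric operator on $L^2(\nu)$ with kernel $w$.

\begin{lemma}\label{stab}
$\beta\|\sW\|<1$.
\end{lemma}

\begin{proof}
We use the integration by parts behind the Brascamp--Lieb inequality \cite{BL}. An eigenfunction $\psi$ with nonzero eigenvalue is a centered polynomial in $x$. Write $\psi=\beta U'v-v'$, where $v(x)=e^{\beta U(x)}\int_x^\infty\psi e^{-\beta U}$ is polynomially bounded. Then $\|\psi\|^2=\int(v'^2+\beta U''v^2)\,d\nu$. Since $W''\ge0$ and $V''\ge1$,
\[
\beta|\langle\psi,\sW\psi\rangle|=\beta\Big|\iint W''(x-x')v(x)v(x')\,d\nu\,d\nu\Big|\le\beta\int(U''-V'')v^2d\nu<\|\psi\|^2 .
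\]
As $\sW$ has finite rank, this proves the claim.
\end{proof}

\begin{lemma}\label{conc}
Let $u_n=\sum_mJ_{nm}\tilde g(x_m)$. For all $k\ge2$,
\[
\|x_n\|_{L^k(\mu)}+\|p_n\|_{L^k(\mu)}\le Ck^{1/2},\qquad \|u_n\|_{L^k(\mu)}\le Ck^{3/2}\|J\|_2 .
\]
\end{lemma}

\begin{proof}
The Hessian of $H$ is at least the identity. Hence $\mu$ satisfies a logarithmic Sobolev inequality uniformly in $N$ \cite{BE}, which implies $\|f-\E f\|_{L^k}\le Ck^{1/2}\|\,|\nabla f|\,\|_{L^k}$ \cite{AS}. This gives the first bound. For $M_i=\sum_mJ_{nm}x_m^i$, $i=1,2,3$, it then gives $\|M-\E M\|_{L^k}\le Ck^{3/2}\|J\|_2$.

By symmetry $\E M=(0,s_N,0)$, where $s_N=\E x_n^2\le C$. It remains to show that $|s_N-s_0|\le C\|J\|_2$. The conditional mean of $x_n^2$ given the other sites is a smooth function of $M$, equal to $F(s)$ at $M=(0,s,0)$. It is Lipschitz on the ball $|M-\E M|\le1$. The complementary event has probability at most $C\|J\|_2^2$, so by Cauchy--Schwarz it contributes at most $C\|J\|_2$ to $\E x_n^2$. Thus $|s_N-F(s_N)|\le C\|J\|_2$. Since $F$ is nonincreasing, $|s_N-s_0|\le|s_N-F(s_N)|$.
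\end{proof}

\subsection{Action--angle variables and phase mixing}

Let $L=\{\cdot,h\}$, where $\{f,f'\}=\partial_xf\,\partial_pf'-\partial_pf\,\partial_xf'$. Write $U=ax^2/2+bx^4/4$. The orbit of amplitude $x_*$ is
\[
x=x_*\cos\phi,\qquad p=-\dot\phi\,x_*\sin\phi,\qquad \dot\phi=\big(a+\tfrac b2(x_*^2+x^2)\big)^{1/2}.
\]
Let $I$ be its action, $\theta$ the angle and $\omega(I)$ the frequency, so that $L=\omega\partial_\theta$. The formula shows that $\omega$ and $I/x_*^2$ are smooth positive functions of $x_*^2$. It also shows that $\omega\ge1$, that $\omega\to\infty$, and that $\omega'>0$ on $[0,\infty)$ with $1/\omega'$ polynomially bounded. The difference $\theta-\phi$ is the zero--mean primitive in $\phi$ of $\omega/\dot\phi-1$, so it is smooth on the plane.

Consequently $z=\sqrt{2I}(\cos\theta,-\sin\theta)$ is a global smooth canonical coordinate. The change of variables and its inverse have components in $\mathcal S$, the class of smooth functions whose derivatives of all orders are polynomially bounded. We denote the average over $\theta$ by $P$.

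If $v,v'\in\mathcal S$ and $Pv=0$, then
\begin{equation}\label{decay}
|\langle v',e^{tL}v\rangle|\le C(1+|t|)^{-2}.
\end{equation}
Indeed, the pairing equals $\sum_{l\ne0}\int_0^\infty b_l(I)e^{il\omega t}dI$, where $b_l\propto v'_{-l}v_le^{-\beta h}$ is built from Fourier coefficients in $\theta$. Each $b_l$ is a smooth radial function of $z$ vanishing at $0$, hence a smooth function of $I$ vanishing at $0$. It decays rapidly in $l$ and $I$, together with its derivatives. Two integrations by parts give (\ref{decay}). Expanding the square, and then using duality, we obtain the smoothing estimates
\begin{equation}\label{kato}
\Big\|\int c(s)e^{sL}v\,ds\Big\|\le C\|c\|_{L^2(\mathbb R)},\qquad \int|\langle v,e^{sL}\psi\rangle|^2ds\le C\|\psi\|^2 .
\end{equation}

In a time $\tau\ge1$ the flow creates structure on the scale $1/\tau$ in $I$. To measure it, put $\varrho=(I+1/\tau)^{1/2}$ and $Y_i=(\tau\varrho)^{-1}\partial_{z_i}$. Define
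\[
\|\psi\|_{r,\tau}^2=\sum\|Z_1\cdots Z_r\psi\|^2,\qquad |\psi|_\tau=|\partial_\theta\psi|+|Y_1\psi|+|Y_2\psi|,
\]
where each $Z_i$ runs over $\{1,I,\partial_\theta,Y_1,Y_2,Y_1^*,Y_2^*\}$. For functions of several particles we use the Hilbert tensor product of these norms. A family of functions is called a \emph{symbol} if each of its iterated derivatives along $\partial_\theta,Y_1,Y_2$ is polynomially bounded, uniformly in the family.

\begin{lemma}\label{calc}
The following hold uniformly in $\tau\ge1$ and $|t|\le\tau$.
\begin{enumerate}
\item[(i)] $\|\psi\|_{r,\tau}\le C\|\psi\|^{1-r/r'}\|\psi\|_{r',\tau}^{r/r'}$ for $r<r'$, also for functions of several particles.
\item[(ii)] Fix $v\in\mathcal S$. Then $e^{tL}v$ is a symbol. For each $r$ there is $r'$ such that $e^{tL}$, $\tau^{-1}\partial_{z_i}$ and multiplication by $v$ are bounded from $\|\cdot\|_{r',\tau}$ to $\|\cdot\|_{r,\tau}$.
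\item[(iii)] The bracket $\{\psi,\chi\}$ is a bilinear form in the derivatives of $\psi$ and $\chi$ along $\partial_\theta,Y_1,Y_2$, with coefficients bounded by $C\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The list of operators $Z$ is closed under adjoints, up to sign, and so is the list of their tensor products. Moving one factor across the scalar product gives $\|\psi\|_{r,\tau}^2\le C\|\psi\|_{r-1,\tau}\|\psi\|_{r+1,\tau}$, which implies (i).

(ii) The functions $z_i$, $\varrho$, $z_i/\varrho$ and $(\tau\varrho^2)^{-1}$ are polynomially bounded, and the algebra they generate is stable under $\partial_\theta,Y_1,Y_2$. They are therefore symbols. So are the elements of $\mathcal S$, the function $Y_i+Y_i^*$, and $e^{\pm it\omega}$, because $Y_i(t\omega)=(t/\tau)\omega'z_i/\varrho$. The flow rotates $z$ by the angle $t\omega(I)$. By the chain rule it commutes with $I$ and $\partial_\theta$, and it conjugates $Y_i$ to a combination of $\partial_\theta,Y_1,Y_2$ with symbols as coefficients. Finally, $\tau^{-1}\partial_{z_i}=\varrho Y_i$. Leibniz's rule now gives (ii).

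(iii) For $I\ge1/\tau$ compute the bracket in the variables $(\theta,I)$ and use $\partial_I=\tau\varrho\,z\cdot Y/|z|^2$. For $I<1/\tau$ compute it in $z$ and use $(\tau\varrho)^2\le2\tau$.
\end{proof}

\section{Dynamics under long--range interactions with $0\le\alpha<1$}\label{s3}

\subsection{The collective linear response}

On a lattice Fourier mode where $J$ has the eigenvalue $j\in[-1,1]$, the linearized Vlasov evolution of centered observables is generated by
\[
A_j=B_jL,\qquad B_j=1+\beta j\sW .
\]
The difference $K_j=A_j-L$ has finite rank, but it is not small. We also allow small complex $j$, and set $\mathcal D=[-1,1]\cup\{|j|\le j_0\}$. Define
\begin{equation}\label{chi}
R_j(t)=e^{tA_j}-e^{tL},\qquad \chi_{j,t}(z,z')=j\int_0^t\sum_i(e^{-sL}g_i)(z)\,(e^{-sA_j}\tilde g_i)(z')\,ds .
\end{equation}
We view $\chi_{j,t}$ as a function of $z$ with values in $L^2(d\nu(z'))$. Part (iii) of the next lemma says that its relevant derivatives grow only like $t^{1/2}$, even if $A_j$ has undamped modes.

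\begin{lemma}\label{lin}
There is $j_0>0$ with the following property. For all $r$ and $\delta>0$ there is $C$ such that, for $j\in\mathcal D$, $\tau\ge1$ and $0\le t\le\tau$,
\begin{enumerate}
\item[(i)] $\|e^{\pm tA_j}\|\le C$;
\item[(ii)] $\|R_j(\pm t)\psi\|_{r,\tau}+\|R_j(\pm t)^*\psi\|_{r,\tau}\le C\tau^\delta\|\psi\|$;
\item[(iii)] $|\chi_{j,t}|_\tau(z)\le C\tau^{1/2+\delta}(1+I)^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Negative times are handled by the symmetry $p\mapsto-p$. Let $y(s)=e^{-sA_j^*}y_0$ and $c(s)=\langle\tilde g,y(s)\rangle\in\mathbb C^3$. Then
\begin{equation}\label{y}
\dot y=LB_jy=Ly+\beta j\,c(s)\cdot Lg ,
\end{equation}
so $Py$ is constant. Put $c^t=c\,1_{[0,t]}$ and $\mathsf k_{ii'}(s)=\beta1_{s>0}\langle\tilde g_i,e^{sL}Lg_{i'}\rangle$. By (\ref{decay}), $\mathsf k\in L^1(\mathbb R)$. Duhamel's formula gives, on the whole line,
\begin{equation}\label{volt}
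c^t-j\,\mathsf k*c^t=1_{s>0}\langle\tilde g,e^{sL}y_0\rangle-1_{s>t}\langle\tilde g,e^{(s-t)L}y(t)\rangle .
\end{equation}

(i) For real $j$ the group $e^{tA_j}$ conserves the quadratic free energy $\langle\bar\psi,B_j^{-1}\psi\rangle$. By Lemma \ref{stab} this form is equivalent to $\|\psi\|^2$.

Now let $|j|\le j_0$, where $j_0\|\mathsf k\|_{L^1}\le\frac12$ and $j_0\le\frac13$. Suppose first that $Py_0=0$. Restricting (\ref{volt}) to $[0,t]$ and using (\ref{kato}) gives $\|c^t\|_{L^2}\le C\|y_0\|$. Then (\ref{y}) and (\ref{kato}) give $\|y(t)\|\le C\|y_0\|$. For general $y_0$, note that $B_j^{-1}v$ is a stationary solution of (\ref{y}) whenever $v=Pv$. Since $\|B_j^{-1}-1\|\le\frac12$, we can solve $PB_j^{-1}v=Py_0$ with $\|v\|\le2\|y_0\|$. Subtracting this solution brings us back to the first case.

(ii) We have $R_j(t)=\int_0^te^{(t-s)L}K_je^{sA_j}ds$, and a similar formula for the transpose. The ranges of $K_j$ and $K_j^*$ lie in a fixed finite--dimensional subspace of $\mathcal S$. Hence Lemma \ref{calc}(ii) gives the bound $C\tau\|\psi\|$ in every norm $\|\cdot\|_{r',\tau}$. Interpolate with (i), using Lemma \ref{calc}(i) with $r'>r/\delta$.

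(iii) By duality it suffices to bound, for $\|y_0\|=1$, the scalar function
\[
\chi(z)=\langle y_0,\chi_{j,t}(z,\cdot)\rangle=j\int_0^tc(s)\cdot(e^{-sL}g)(z)\,ds .
\]
By (i), $|c(s)|\le C$. The average $P\chi=j\int_0^tc\,ds\cdot Pg$ satisfies the required bound, because $\tau\varrho\ge\tau^{1/2}$. For $\xi=\chi-P\chi$ we first show that
\begin{equation}\label{xi}
\int|\xi|^2(1+I)^{-C}dz\le C .
\end{equation}
Equation (\ref{y}) gives the identity $\beta L\xi=e^{-tL}y(t)-y_0$. Thus $\|\xi\|\le\|L\xi\|\le C$, which proves (\ref{xi}) on any fixed bounded range of $I$.

For large $I$ we use (\ref{volt}). By (\ref{kato}), its right side is a bounded multiple of $1_{[0,t]}$ plus a function bounded in $L^2(\mathbb R)$. By the Riemann--Lebesgue lemma there is $\Omega_0\ge1$ with $|\hat{\mathsf k}(\Omega)|\le\frac12$ for $|\Omega|\ge\Omega_0$. Therefore $\int_{|\Omega|\ge\Omega_0}|\widehat{c^t}|^2d\Omega\le C$. Now
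\[
\xi=j\sum_{l\ne0}\widehat{c^t}(l\omega(I))\cdot \hat g_l(I)\,e^{il\theta},
\]
where the Fourier coefficients of $g$ satisfy $|\hat g_l|\le C|l|^{-1}(1+I)^C$. The substitution $\Omega=l\omega(I)$ proves (\ref{xi}) on the region $\omega(I)\ge\Omega_0$.

Cover the plane by the disc $I\le3/\tau$, with coordinates $\tau^{1/2}z$, and the annuli $|I-I_1|\le1/\tau$, $I_1\ge2/\tau$, with coordinates $(\theta,\tau(I-I_1))$. In these coordinates each cell has fixed size. By (\ref{xi}), the $L^2$ norm of $\xi$ on a cell is at most $C\tau^{1/2}(1+I)^C$. Each $C^r$ norm is at most $C\tau(1+I)^C$, because $e^{-sL}g$ is a symbol. The Gagliardo--Nirenberg inequality with large $r$ bounds the $C^1$ norm by $C\tau^{1/2+\delta}(1+I)^C$. This norm controls $|\xi|_\tau$.
\end{proof}

We next return from Fourier modes to sites. The notation $\bar J$ stands for any nonnegative translation--invariant kernel with $\|\bar J\|_1\prec1$ and $\|\bar J\|_q\prec\sigma$. Sums and matrix products of such kernels are of the same kind. If $\hat J_k$ are the eigenvalues of $J$, we put $M(J)_{nm}=N^{-1}\sum_ke^{2\pi ik(n-m)/N}M(\hat J_k)$.

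\begin{lemma}\label{sites}
Let $M(j)$ take values in a Banach space, be analytic for $|j|<j_0$, and satisfy $M(0)=0$ and $\|M(j)\|\le1$ on $\mathcal D$. Then $\|M(J)_{nm}\|\le\bar J_{nm}$, with $\bar J$ independent of $M$.
\end{lemma}

\begin{proof}
Let $l=\lceil q'\rceil$. Cauchy's estimates give $M(j)=\sum_{1\le i<l}M_ij^i+O(|j|^l)$ on $\mathcal D$, with $\|M_i\|\le C$. The polynomial part contributes at most $C\sum_i(J^i)_{nm}$. By the Hausdorff--Young inequality, the remainder contributes at most $CN^{-1}\sum_k|\hat J_k|^{q'}\le C\|J\|_q^{q'}\prec1/N$. The constant kernel $1/N$ has $\ell^q$ norm $\sigma$.
\end{proof}

We write $A,B,K,R(t)$ for the operators obtained by substituting $J$ for $j$. They act on families $(\psi_n)$ of centered functions.

\subsection{The Liouville equation for clusters of particles}

An \emph{array} of degree $k$ is a family $f_{n_1\dots n_k}(z_1,\dots,z_k)$ of smooth functions with polynomially bounded derivatives. It is required to be centered in each variable and symmetric under permutations of the \emph{slots} $(n_i,z_i)$. From now on a subscript on $z$ labels a particle. Define
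\[
\cE f=\sum_{n_1,\dots,n_k\ \mathrm{distinct}}f_{n_1\dots n_k}(z_{n_1},\dots,z_{n_k}),\qquad
\|f\|_r=\Big(\sum_{n_1,\dots,n_k}\|f_{n_1\dots n_k}\|_{r,T}^q\Big)^{1/q}.
\]
For finite sums of arrays of different degrees, both expressions are added over the degrees. For an operator on arrays, $M=\cO(b)$ means the following: for all $k,r$ and $\delta>0$ there are $r',C$ such that $\|Mf\|_r\le CN^\delta b\|f\|_{r'}$ for $f$ of degree at most $k$. Such bounds multiply under composition.

Our operators act on a bounded number of slots at a time, and a bounded map between Hilbert spaces stays bounded when tensored with the identity. It is therefore enough to bound their entries at fixed sites and then estimate a scalar kernel on $\ell^q$. The inequalities of Young and H\"older give three rules.
\begin{enumerate}
\item[(R1)] Moving a slot from $n$ to $m$ with weight $\bar J_{nm}$ is $\cO(1)$.
\item[(R2)] Inserting or removing a slot at $m$ with weight $\bar J_{nm}$, where $n$ is the site of another slot, is $\cO(\sigma)$.
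\item[(R3)] Removing a slot and summing freely over its site is $\cO(1/\sigma)$. It is $\cO(1)$ if the site must coincide with that of another slot.
\end{enumerate}
We chose $q$ so that the costs in (R2) and (R3) cancel. With $q=2$ they would not cancel when $\alpha>1/2$.

For an array $v$ of degree one, let $a^+(v)f$ be the symmetrization of $v\otimes f$. Let $a(v)f$ be $k$ times the pairing of $v$ with the first slot of $f$. For an operator $M$ on one slot, let $\Gamma(M)$ be the sum of its actions on all slots. Then
\[
[a(v),a^+(v')]=\langle v,v'\rangle,\qquad [a(v),\Gamma(M)]=a(M^*v),\qquad [\Gamma(M),a^+(v)]=a^+(Mv).
\]
If $M=\sum_lv_l\langle v_l',\cdot\rangle$ has finite rank, put $\Delta[M]=\sum_la(v_l)a(v_l')$. Since $e^{tA}=e^{tL}+R(t)$, Lemmas \ref{calc}--\ref{sites} give
\begin{equation}\label{group}
e^{t\Gamma(A)}=\cO(1)\qquad\text{for }|t|\le T .
\end{equation}

Let $w_{ni}$ be the array with entry $J_{nm}\tilde g_i$ at site $m$. Let $D_{ni}$ act as $Q\{\cdot,g_i\}$ at site $n$ and as zero at the other sites. Finally, let $\cL=\{\cdot,H\}$.

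\begin{lemma}\label{hier}
Let $S=B^{-1}-1$ and $\Theta=\exp(\frac12\Delta[S])$. Then $\Theta^{\pm1}=\cO(1)$ and
\begin{equation}\label{conj}
\cL\,\cE\Theta^{-1}=\cE\Theta^{-1}\big(\Gamma(A)+\cV\big),\qquad \cV=\cV_++\cV_-+\cO(\sigma+N^{\alpha-1}T),
\end{equation}
where
\[
\cV_+=\sum_{n,i}a^+(w_{ni})\Gamma(D_{ni}),\qquad \cV_-=\sum_{n,i}\Gamma(D_{ni})\,a(B^{-1}w_{ni}).
\]
Moreover $\cV_\pm=\cO(\sigma T)$, and $\cV$ raises the degree by at most one.
\end{lemma}

\begin{proof}
For centered $\psi$ we have
\[
\{\psi,g_i\}=-\beta\langle Lg_i,\psi\rangle+Q\{\psi,g_i\},\qquad \tilde g_i\psi=\langle\tilde g_i,\psi\rangle+Q(\tilde g_i\psi).
\]
Let $\ell_{ni}$ be the array equal to $-\beta Lg_i$ at site $n$ and zero elsewhere. Let $G_{ni}$ act at site $m$ by $\psi\mapsto J_{nm}Q(\tilde g_i\psi)$. Let $\Pi$ set to zero all entries with a repeated site. Then (\ref{split}) gives $\cL\cE=\cE\hat\cL\Pi$, where
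\begin{equation}\label{Lhat}
\hat\cL=\Gamma(L)+\sum_{n,i}\big(a^+(w_{ni})+a(w_{ni})+\Gamma(G_{ni})\big)\big(a(\ell_{ni})+\Gamma(D_{ni})\big).
\end{equation}
Indeed, the right factor takes the bracket with $g_i(x_n)$. The left factor multiplies by $\sum_mJ_{nm}\tilde g_i(x_m)$, its first term accounting for the unoccupied sites $m$ and the other two for the occupied ones. Since $\cE=\cE\Pi$, we obtain $\cL\cE=\cE\big(\hat\cL-\Pi\hat\cL(1-\Pi)\big)$.

By Lemma \ref{calc}(ii), an entry of $D_{ni}$ costs a factor $T$. Hence $\cV_\pm=\cO(\sigma T)$ by (R2), and the terms of (\ref{Lhat}) containing $G_{ni}$ are $\cO(\sigma+N^{\alpha-1}T)$.

The operator $\Pi\hat\cL(1-\Pi)$ obeys the latter bound too. To contribute to it, a term must remove a slot from a site that stays occupied. In the terms without $D_{ni}$, one end of the bond $(n,m)$ is thus the site of a remaining slot, and (R2), (R3) give $\cO(\sigma)$. In the term $a(w_{ni})\Gamma(D_{ni})$ both ends are sites of remaining slots, which gives $\cO(N^{\alpha-1}T)$.

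By Lemmas \ref{stab} and \ref{sites}, the kernel of $S_{nm}$ is a combination of the functions $g_i\otimes g_{i'}$ with coefficients at most $\bar J_{nm}$. So $\Delta[S]=\cO(1)$ by (R2) and (R3). It lowers the degree, so the exponential series terminates and $\Theta^{\pm1}=\cO(1)$. Conjugation by $\Theta$ is a Wick ordering, and the commutation relations give
\[
\Theta a^+(v)\Theta^{-1}=a^+(v)+a(Sv),\qquad \Theta\Gamma(M)\Theta^{-1}=\Gamma(M)+\Delta[SM].
\]

Since $K=\sum w_{ni}\langle\ell_{ni},\cdot\rangle$, the terms of (\ref{Lhat}) containing neither $D_{ni}$ nor $G_{ni}$ add up to $\Gamma(A)+\Delta[K]$. As $SA=L-A=-K$, conjugation turns this into exactly $\Gamma(A)$. The remaining terms become
\[
\sum_{n,i}\big(a^+(w_{ni})+a(B^{-1}w_{ni})\big)\big(\Gamma(D_{ni})+\Delta[SD_{ni}]\big).
\]
In $SD_{ni}$ the derivative can be transposed onto the functions $g$, so it costs no factor $T$. The two terms containing $\Delta$ are therefore $\cO(\sigma)$: the first by (R2), (R1), and the second by (R2), (R2), (R3).

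What is left is $\cV_++\cV_-+\sum a(D_{ni}^*B^{-1}w_{ni})$. Since $J_{nn}=0$, the entry of $B^{-1}w_{ni}$ at site $n$ is a combination of the $g_{i'}$ with coefficients at most $\sum_m\bar J_{nm}J_{mn}\prec\sigma^2$. By (R3) the last sum is $\cO(\sigma)$.
\end{proof}

\subsection{Solving the equation up to time $N^\rho$}

Direct integration of the bound $\cV_\pm=\cO(\sigma T)$ would require $\sigma T^2\ll1$, which means $T\ll N^{1/4}$ at $\alpha=0$. Oscillations in time allow us to go further. Put
\[
\cV(s)=e^{-s\Gamma(A)}\cV e^{s\Gamma(A)},\qquad \cI_{st}=\int_s^t\cV(s')\,ds' .
\]

\begin{lemma}\label{avg}
Uniformly in $0\le s\le t\le T$,
\[
\cI_{st}=\cO\big(\eta\,T^{-1/2}\min\{t-s,(t-s)^{1/2}\}\big).
\]
\end{lemma}

\begin{proof}
By (\ref{group}) we may take $s=0$. Direct integration handles the last term of $\cV$ in (\ref{conj}), and also $\cV_\pm$ when $t\le1$. It remains to show that $\cV_\pm$ contribute $\cO(\sigma Tt^{1/2})$ when $t\ge1$. Direct integration gives $\cO(\sigma Tt)$. By Lemma \ref{calc}(i), it is therefore enough to prove the better bound with the output measured in $\|\cdot\|_0$.

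For a family $\chi_{nm}(z,z')$, let $D[\chi]$ apply $Q\{\cdot,\chi_{nm}(\cdot,z')\}$ to an \emph{active} slot $(n,z)$. In the case of $\cV_+$ it inserts $(m,z')$ as a new slot. In the case of $\cV_-$ it sums and integrates over an existing slot $(m,z')$. Note that $e^{sA^*}B^{-1}=B^{-1}e^{-sA}$. Thus, apart from symmetrization and a bounded factor $B^{-1}$ on the removed slot, the integrand is in both cases
\[
e^{-sA}D[\phi_s]e^{sA},\qquad (\phi_s)_{nm}(z,z')=\sum_ig_i(z)\,(e^{-sA}w_{ni})_m(z').
\]
Here and below, the operators multiplying $D[\cdot]$ act on the active slot only.

The free flow preserves brackets, so $e^{-sL}D[\chi]e^{sL}=D[e^{-sL}\chi]$, with $L$ acting on $z$. For an interval $[a,b]$ define
\[
\chi^{ab}=\int_a^be^{-(s-a)L}\phi_s\,ds,\qquad \Xi_{ab}=e^{-aA}D[\chi^{ab}]e^{aA}.
\]
The family $\chi^{ab}$ arises by substituting $J$ for $j$ in $e^{-aA_j}\chi_{j,b-a}$, where the exponential acts on $z'$. For $b-a\le\tau$ and $1\le\tau\le T$, Lemmas \ref{lin} and \ref{sites} give
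\begin{equation}\label{chib}
|\chi^{ab}_{nm}|_T\le|\chi^{ab}_{nm}|_\tau\le C\bar J_{nm}\tau^{1/2+\delta}(1+I)^C .
\end{equation}
By Lemma \ref{calc}(iii) at scale $T$ and (R2), it follows that $\|\Xi_{0t}f\|_0\le CN^\delta\sigma Tt^{1/2}\|f\|_r$ for some $r=r(\delta)$. For $\cV_-$ this uses Cauchy--Schwarz in $z'$.

We compare $\Xi_{0t}$ with the true integral by repeated bisection. If $b=a+\tau$ and $c=a+2\tau$, then $\chi^{ac}=\chi^{ab}+e^{-\tau L}\chi^{bc}$. Hence
\begin{equation}\label{sew}
\Xi_{ab}+\Xi_{bc}-\Xi_{ac}=e^{-aA}\Big(R(-\tau)D[\chi^{bc}]e^{\tau A}+e^{-\tau L}D[\chi^{bc}]R(\tau)\Big)e^{aA}.
\end{equation}
By Lemma \ref{lin}(ii), $R(\tau)$ maps $L^2$ to functions that are regular at scale $\tau$. We can therefore use Lemma \ref{calc}(iii) at scale $\tau$ instead of $T$. Together with (\ref{chib}), Lemma \ref{sites}, (R1) and (R2), this shows that $D[\chi^{bc}]R(\tau)$ has norm $\prec\sigma\tau^{3/2}$ from $\|\cdot\|_0$ to $\|\cdot\|_0$. The same holds for $R(-\tau)D[\chi^{bc}]$. To see this, transpose each entry, use Lemma \ref{lin}(ii) for $R^*$, and note that the transpose of $\{\cdot,\chi\}$ is $-\{\cdot,\chi\}-\beta L\chi$. All the exponentials in (\ref{sew}) have norm $\prec1$ in $\|\cdot\|_0$.

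We stop bisecting when the intervals have length in $[1,2)$. On such an interval $[a,b]$, the true integral minus $\Xi_{ab}$ is the integral over $s\in[a,b]$ of the right side of (\ref{sew}), with $(s-a,\phi_s)$ in place of $(\tau,\chi^{bc})$. By the same argument its norm is $\prec\sigma$. The total error therefore has norm
\[
\prec\sigma t+\sum_{\tau=t/2,\,t/4,\dots}\frac t\tau\,\sigma\tau^{3/2}\le C\sigma t^{3/2}\le C\sigma Tt^{1/2}.\qedhere
\]
\end{proof}

Let $f_0$ be the array of degree one for which $\cE f_0$ is a given coordinate $x_n$ or $p_n$. Define the Dyson iterates $f_{l+1}(t)=\int_0^t\cV(s)f_l(s)\,ds$. The degree of $f_l$ is at most $l+1$.

\begin{lemma}\label{dyson}
For fixed $l,r$ and $0\le s\le t\le T$,
\[
\|f_l(t)\|_r\prec\eta^l,\qquad \|f_l(t)-f_l(s)\|_r\prec\eta^l\Big(\frac{t-s}T\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The case $l=0$ is clear. Assume the claim for $l$ and all $r$. The increment $f_{l+1}(t)-f_{l+1}(s)$ is the limit of the sums $\sum\cI_{ab}f_l(a)$ over the dyadic partitions of $[s,t]$. The coarsest sum $\cI_{st}f_l(s)$ satisfies the required bound by Lemma \ref{avg}.

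Bisecting $[a,c]$ at $b$ changes the sum by $\cI_{bc}(f_l(b)-f_l(a))$. So the refinement that produces intervals of length $\tau$ contributes
\[
\prec\frac{t-s}\tau\cdot\frac{\eta\min\{\tau,\tau^{1/2}\}}{T^{1/2}}\cdot\eta^l\Big(\frac\tau T\Big)^{1/2}=\eta^{l+1}\,\frac{t-s}T\,\min\{1,\tau^{1/2}\}.
\]
Summing over the dyadic lengths costs a factor $C\log N$. This proves the second bound, and the first follows from $f_{l+1}(0)=0$.
\end{proof}

For fixed $k$, set $\Phi_t=\cE\Theta^{-1}e^{t\Gamma(A)}\sum_{l\le k}f_l(t)$. Then $\Phi_0$ is the chosen coordinate, and (\ref{conj}) gives
\begin{equation}\label{res}
\Psi_t:=\partial_t\Phi_t-\cL\Phi_t=-\cE\Theta^{-1}\cV e^{t\Gamma(A)}f_k(t).
\end{equation}
For $t\le T$ and every $r$, the arrays representing $\Phi_t$ and $\Psi_t$ have norms $\prec1$ and $\prec\eta^k$ respectively.

\section{The maximal Lyapunov exponent at thermal equilibrium}\label{s4}

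\subsection{Gibbs averages of cluster sums}

Our norms refer to independent particles, whereas the invariant measure $\mu$ is correlated. The next lemma connects the two. Let $E_*=(\log N)^5$ and $\cG=\{h(z_n)\le E_*\text{ for all }n\}$. Let $\cG_T$ be the set of points whose orbit stays in $\cG$ during $[0,T]$.

\begin{lemma}\label{gibbs}
For large $N$ we have $\mu(\cG_T^c)\le2NTe^{-(\log N)^2}$. For arrays of degree at most a fixed $k$,
\[
\|1_\cG\,\cE f\|_{L^2(\mu)}\prec\|f\|_0 .
\]
\end{lemma}

\begin{proof}
On a unit time interval, $h(z_n)$ is at most its initial value plus the integral of $|\cL h(z_n)|=|p_n\,u_n\cdot g'(x_n)|$. By Lemma \ref{conc} and the invariance of $\mu$, this bound has $L^l$ norm at most $Cl^2$ for $l=(\log N)^2$. Markov's inequality and a union bound prove the first claim.

For the second, write $\cE f=\sum_Xf_X$, where $f_X$ depends on the particles in the set $X$, $|X|\le k$, and is centered in each. We may take $f$ real. Let $\E_*$ be the expectation for $\mu$ conditioned on $\cG$. Fix $X,X'$ and condition further on the particles outside $X\cup X'$. On the box $\{h(z_n)\le E_*\}$, the conditional density with respect to the product of copies of $\nu$ is proportional to
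\begin{equation}\label{dens}
\prod_{n\in X\cup X'}e^{-\beta u_n'\cdot g(x_n)}\prod_{\{n,m\}\subset X\cup X'}e^{-\beta J_{nm}w(x_n,x_m)},\qquad u_n'=\sum_{m\notin X\cup X'}J_{nm}\tilde g(x_m).
\end{equation}

On $\cG$ we have $|u_n'-u_n|\prec\sigma$. Fix a small $\delta>0$. By Lemma \ref{conc}, the event that some $|u_n'|$ exceeds $N^\delta\sigma$ has probability at most $C\exp(-N^{\delta/2})$. The normalized density never exceeds $\exp((\log N)^C)$. So this event contributes at most $C\|f\|_0^2$, even after summation over $X,X'$.

Outside this event the normalizing constant is of order one. The site factors in (\ref{dens}) are $1+O(N^{2\delta}\sigma)$ and the bond factors are $1+O(N^\delta J_{nm})$. Expand the product. Suppose a site of the symmetric difference $X\triangle X'$ appears in none of the small factors of a given term. Then its variable occurs only in one of $f_X,f_{X'}$. That function is centered, so integrating this variable over $\{h\le E_*\}$ gains a factor $\nu(h>E_*)^{1/2}\le\sigma$ in norm. Cauchy--Schwarz in the other variables bounds the contribution to $|\E_*f_Xf_{X'}|$ by
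\[
CN^{C\delta}\,\|f_X\|\,\|f_{X'}\|\sum_G\sigma^{i(G)}\prod_{\{n,m\}\in G}J_{nm}.
\]
Here $G$ runs over the graphs on $X\cup X'$, and $i(G)$ counts the isolated vertices in $X\triangle X'$.

Fix $X_0=X\cap X'$ and the shape of $G$. We claim that the weight of $G$ has $\ell^{q'}$ norm $\prec1$ as a function of the sites in $X\triangle X'$. Merge $X_0$ into a single vertex, keep a spanning forest, and bound the other bonds by $1$. Summing from the leaves, each edge gives $\|J\|_{q'}\prec\sigma$. Each component disjoint from $X_0$ gives an additional $N^{1/q'}=1/\sigma$. This is cancelled by one of its edges or, for an isolated vertex, by its factor $\sigma$. The claim follows. By H\"older's inequality and $q\le2$,
\[
\E_*(\cE f)^2\prec\|f\|_0^2+\sum_{X_0}\Big(\sum_{X\supset X_0}\|f_X\|^q\Big)^{2/q}\le C\|f\|_0^2 .\qedhere
\]
\end{proof}

\subsection{Decay of $\lambda$ in the thermodynamic limit}

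\begin{proof}[Proof of Theorem \ref{main}]
(a) Collect the functions $\Phi_t$ and $\Psi_t$ of all $2N$ coordinates into vectors, so that $\Phi_0$ is the identity map. Integrating $\frac{d}{ds}\Phi_{t-s}\circ\varphi_s=-\Psi_{t-s}\circ\varphi_s$ gives the exact identity
\[
\varphi_t=\Phi_t-\int_0^t\Psi_{t-s}\circ\varphi_s\,ds .
\]
Put $m(t)=\|\nabla\varphi_t\|$, $b(t)=\|\nabla\Phi_t\|$ and $e(t,s)=\|\nabla\Psi_{t-s}\|\circ\varphi_s$. Differentiation with respect to the initial condition gives
\begin{equation}\label{gron}
m(t)\le b(t)+\int_0^te(t,s)\,m(s)\,ds .
\end{equation}

The derivative of $\cE f$ with respect to one coordinate is again of the form $\cE f'$: in the differentiated variable, split the function into its mean and its centered part. By Lemma \ref{calc}(ii), $\|f'\|_0\le CT\|f\|_r$ for some $r$. We bound operator norms by the $\ell^2$ norm of the $4N^2$ entries. Then (\ref{res}), Lemma \ref{gibbs} and the invariance of $\mu$ give, for $0\le s\le t\le T$,
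\[
\E\big[1_{\cG_T}b(t)^2\big]\prec N^2T^2,\qquad \E\big[1_{\cG_T}e(t,s)^2\big]\prec N^2T^2\eta^{2k}.
\]

Choose $k$ so that $\eta^{2k}\le N^{-\gamma-5}$ for large $N$, and recall that $T^3\le N$. By Markov's inequality, outside a set of measure at most $N^{-\gamma}$,
\[
\int_0^T\!\!\int_0^te(t,s)^2ds\,dt\le\frac14,\qquad \int_0^Te(T,s)^2ds\le\frac14,\qquad b(T)+\|b\|_{L^2(0,T)}\le N^{\gamma+2}.
\]
The first inequality and (\ref{gron}) give $\|m\|_{L^2(0,T)}\le2\|b\|_{L^2(0,T)}$. The other two then give $m(T)\le N^{\gamma+2}$.

(b) Orbits are bounded, so submultiplicativity shows that $\lambda$ is at most the Birkhoff average of $T^{-1}\log m(T)$ under $\varphi_T$, almost everywhere. The variational equation gives
\[
\log m(T)\le C\int_0^T\Big(1+\sum_nx_n(t)^2\Big)dt,
\]
and the right side has $L^2(\mu)$ norm at most $CNT$. We use this on the exceptional set of (a). Birkhoff's theorem and Cauchy--Schwarz yield
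\[
\E\Big(\lambda-\frac{(\gamma+2)\log N}{T}\Big)_+\le CN^{1-\gamma/2}.
\]
Applying this with a slightly larger $\rho<\kappa$ and a sufficiently large $\gamma$ proves both statements in (b).

(c) The potential energy $\mathcal U$ satisfies $2\,\mathcal U\le x\cdot\nabla\mathcal U\le4\,\mathcal U$ and $\E[x\cdot\nabla\mathcal U]=N/\beta$. Hence $3/(4\beta)\le\E H/N\le1/\beta$, and there is $\beta_N\in[3/(4\varepsilon),1/\varepsilon]$ with $\E H=N\varepsilon$. At this temperature the variance of $\mathcal U$ is at most $C\,\E|\nabla\mathcal U|^2\le CN$. The kinetic energy is an independent Gamma variable, whose density is at least $c/\sqrt N$ within any fixed multiple of $\sqrt N$ from its mean.

The shell therefore has Gibbs measure at least $c/\sqrt N$, with $c>0$. On the shell $e^{-\beta_NH}$ varies by a bounded factor, so its normalized volume is dominated by $C\sqrt N\,\mu$. Now apply (b) with $\gamma+1$, recalling that all constants are locally uniform in $\beta$.
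\end{proof}

\section{Conclusions}\label{s5}

We have shown that chaos in the KG and GF lattices at equilibrium is suppressed by a power of $N$ for every $\alpha<1$. For $\alpha\le1/3$ both models obey $\lambda\le N^{-1/3+o(1)}$. In particular, none of the fitted exponents $0.12$, $0.27$ and $0.31$ of \cite{CBD,SLA} can describe the limit $N\to\infty$ on a set of initial conditions with equilibrium probability at least $N^{-\gamma}$. Those simulations start from uniformly distributed momenta. Such data are not typical for the equilibrium measure, and our theorem does not cover the quasi--stationary states they produce.

The proof uses only that $J$ is a symmetric probability kernel with zero diagonal, translation invariant on a finite abelian group and satisfying (\ref{Jb}). The theorem therefore also holds on periodic cubic lattices of any dimension $d$, with $\alpha$ replaced by $\alpha/d$.

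We have not proved a lower bound on $\lambda$. For $\alpha\le1/3$ our exponent equals the one predicted for rotors in \cite{FR,AV}, while for $\alpha>1/3$ it is smaller. A heuristic argument suggests that it may still be the correct one. Two resonant neighbors form a pendulum with instability rate of order $N^{-(1-\alpha)/2}$, and a third resonant neighbor should make them chaotic, as happens with the rare resonant triples of weakly coupled chains \cite{MAPS}. Whether such triples determine $\lambda$ for $\alpha>1/3$ remains open.

\end{document}
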